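\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\prf}[1]{\smallskip\noindent\textit{#1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Provably Optimal Graph-Based Features to \\
Predict the Mobility of Particles in Condensed Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Graph-based features have been found numerically to predict the ``softness'' of particles better than symmetry functions. We show that the test used to build those graphs yields features that are provably optimal. Degree centralities, followed as functions of the strictness of the test, determine the shape of almost every local environment. Together with one length and one system-wide number, they give a single predictor for the equilibrium Lennard-Jones system whose mean square deviation from the exact rearrangement probability is $O(1/N)$. The bound is uniform over any compact range of densities and temperatures, phase boundaries included. For short observation windows no structural predictor has a better rate, and the errors of finite-range descriptors and of the earlier graph-based features do not vanish at all. All results are analytical.
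\end{abstract}

\maketitle

A machine learning (ML) model for the dynamics of condensed matter has two parts: a set of features, which encodes the surroundings of a particle, and a decision function, which turns the features into a forecast. Whatever the features discard is lost to every decision function. It is therefore natural to ask which features retain all that the structure can say about mobility, and whether one model built on them can serve at every thermodynamic state.

The standard task is due to Cubuk, Schoenholz and co-workers~\cite{cubuk,schoenholz}. The motion $\mathbf r_i$ of particle $i$ is summarised by
\begin{equation}
p_{\text{hop},i}(t)=\sqrt{\langle|\mathbf r_i-\langle\mathbf r_i\rangle_+|^2\rangle_-\,
\langle|\mathbf r_i-\langle\mathbf r_i\rangle_-|^2\rangle_+},
\label{eq:phop}
\end{equation}
where $\langle\cdot\rangle_-$ and $\langle\cdot\rangle_+$ are averages over $[t-h,t]$ and $[t,t+h]$. We fix a non-empty finite set $\mathcal T\subset[-1,1]$ of sampling times. The particle is soft ($y_i=1$) if $p_{\text{hop},i}(t)>p_c$ for some $t\in h\mathcal T$, and hard ($y_i=0$) otherwise. In Refs.~\cite{cubuk,schoenholz}, rearrangements are predicted from radial and angular symmetry functions~\cite{behler}, called Type A and B features below.

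Wang and Sosso~\cite{ws,ws2} replaced these with centralities and clustering coefficients (Type C) and angular sums (Type D) on modified Voronoi graphs~\cite{malins}. On Lennard-Jones (LJ) data pooled over temperatures, this raised the Matthews correlation coefficient (MCC) from $0.696$ to $0.824$. For glass formers, the leading models are graph neural networks and physics-informed networks~\cite{bapst,botan,roadmap}, which can be transferred between states if the temperature is supplied~\cite{jung}. Bessho \textit{et al.}~\cite{bessho} recently withheld the temperature. Their network interpolates, with a bias towards the training temperatures, and they leave open what happens outside the training range or across dynamical regimes.

The ideal forecast is the isoconfigurational probability~\cite{widmer}
\begin{equation}
\eta_i=\PP(y_i=1\mid\text{all positions, density, temperature}).
\end{equation}
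The remaining randomness comes from the velocities and limits every structural model~\cite{berthier,mahajan}. We thus judge a predictor $g$ by its excess Brier score,
\begin{equation}
\mathcal E(g)=\EE(g-y)^2-\EE(\eta-y)^2=\EE(g-\eta)^2 ,
\end{equation}
where the index $i$ is dropped. To our knowledge, none of the models above comes with a bound on $\mathcal E$. Three-body descriptors are known to be incomplete~\cite{pozd}, and complete descriptors built on coordinates exist~\cite{nigam,dym}. Completeness, however, does not say how many neighbours the dynamics requires, nor how to cope with an unknown temperature.

Here, we construct a graph-based predictor with $\mathcal E=O(1/N)$ throughout the equilibrium LJ phase diagram. We prove that this rate is optimal, and that it is out of reach for Type A--D features. There are two ingredients: (1) a family of graphs whose degree centralities are complete, and (2) a thermometer, computed from these features, which works in every phase. We report no simulations, and claim no numerical MCC for the data of Ref.~\cite{ws}.

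We begin with the graphs. The modified Voronoi method tests pairs of neighbours at a strictness $\mathcal A$ and keeps only the survivors. We keep the outcomes of the tests instead:
\begin{enumerate}
\item Put particle $i$ at the origin. List its $k$ nearest neighbours $x_1,\dots,x_k\in\mathbb R^3$ by increasing distance, using the nearest periodic image of each.
\item For $j\le4<l\le k$, apply the test of Refs.~\cite{malins,ws}, by which $j$ eliminates $l$ if
\begin{equation}
\mathcal A\le\mathcal A_{jl}=\frac{|x_l|^2}{|x_j|^2+|x_l-x_j|^2}.
\label{eq:test}
\end{equation}
\item Whenever this happens, join $j$ and $l$ by an edge and delete nothing.
\item Record the degree of each node as a function of $\mathcal A\in(0,2]$, a range that contains every $\mathcal A_{jl}$.
\end{enumerate}
The $\mathcal A_{jl}$ are different rational functions of the positions, so their values are almost always distinct. Exactly two degrees, those of $j$ and $l$, then drop at $\mathcal A_{jl}$. The degree centralities are therefore equivalent to the $4(k-4)$ numbers $\mathcal A_{jl}$, which we call Type E features. Like Type C features, they are read off unweighted graphs, and they carry no length scale.

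\stm{Theorem 1} \textit{Let $k\ge17$. Outside a set of environments of measure zero, $x_1,\dots,x_k$ can be recovered from the Type E features, up to a common orthogonal map and scale factor. So can any further non-zero point appended to the list.}

\prf{Proof} Invert the outer neighbours, $\xi_l=x_l/|x_l|^2$. Equation~\eqref{eq:test} becomes
\begin{equation}
z_{jl}:=\tfrac12\bigl(1-\mathcal A_{jl}^{-1}\bigr)
=x_j\cdot\xi_l-|x_j|^2|\xi_l|^2 .
\end{equation}
The known vector $z_l=(z_{1l},\dots,z_{4l})$ thus equals $\Gamma(\xi_l,|\xi_l|^2)$, where the $4\times4$ matrix $\Gamma$ has rows $(x_j,-|x_j|^2)$.

The polynomials in $(\xi,\omega)\in\mathbb R^3\times\mathbb R$ of degree at most two and without constant term form a space of dimension 14. Setting $\omega=|\xi|^2$ maps it onto the space $\mathcal V$ spanned by the 13 independent functions $\xi^a$, $\xi^a\xi^b$, $\xi^a|\xi|^2$ and $|\xi|^4$, where $\xi^a$ are Cartesian components. The kernel is spanned by $|\xi|^2-\omega$.

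Suppose that $\det\Gamma\ne0$, and that no non-zero element of $\mathcal V$ vanishes at all of $\xi_5,\dots,\xi_{17}$. Each condition fails only on the zero set of a determinant that is a non-zero rational function, hence on a null set. Under these conditions there is, up to a factor, exactly one polynomial of degree at most two that vanishes at $0,z_5,\dots,z_{17}$. It is $|\xi|^2-\omega$ composed with $\Gamma^{-1}$, and it is found from the features by solving 13 linear equations.

Let $z^{\mathsf T}Bz$ be its quadratic part, with the sign that makes $B$ positive semidefinite. For some $\lambda>0$,
\begin{equation}
z_l^{\mathsf T}Bz_{l'}=\lambda\,\xi_l\cdot\xi_{l'}
\qquad\text{for all } l,l'\ge5 .
\end{equation}
This Gram matrix gives all the $\xi_l$, and so all the $x_l=\xi_l/|\xi_l|^2$, up to an orthogonal map and a scale. Fix one representative. The vectors $(\xi_l,|\xi_l|^2)$ span $\mathbb R^4$ by the second condition, so the $z_l$ determine $\Gamma$, and with it $x_1,\dots,x_4$. \done

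Generic reconstruction from distances is well known~\cite{boutin,beers}; Theorem 1 needs only the thresholds of the Voronoi test. Since $p_c$ is a squared length, we now add one length, $|x_1|$, to the features. It fixes the scale.

A first consequence needs no assumption on the dynamics. In a cubic box, take $k=N-1$ and append three images of particle $i$, one along each axis. The features then determine the configuration and the box up to an isometry. Hence, whenever the relative positions have a probability density, every structural classifier invariant under isometries and relabelling is almost surely a function of our features. The highest MCC attainable with them is the highest attainable with any invariant descriptor, in or out of equilibrium.

Next, we show that far fewer neighbours suffice. Consider $N$ particles of unit mass in a periodic cube of volume $V=L^3$, with energy $U=\sum_{j<l}\phi(r_{jl})$. The LJ potential $\phi$ is smoothly truncated at $r_c\ge1$. We use only that it is $C^2$ for $r>0$, vanishes for $r\ge r_c$, and obeys
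\begin{equation}
\phi(r)\ge cr^{-12}-C,\qquad |\phi^{(m)}(r)|\le Cr^{-12-m}
\end{equation}
for $m=0,1,2$. Positions $x$ and velocities $v$ at time zero are drawn from the canonical ensemble at $T=1/\beta$. They evolve by Newton's equations, which preserve this ensemble. The state $(\rho,T)$, with $\rho=N/V$, is any point of
\[
\Theta=[\rho_-,\rho_+]\times[T_-,T_+]\subset(0,\infty)^2,
\]
and $2h\le\tau$ for an arbitrary fixed $\tau$. The positive constants $C$ and $c$ may change from line to line. Unless stated otherwise, they depend only on $\phi$, $\Theta$, $\tau$ and $\mathcal T$. We write $\|\cdot\|_p$ for the $L^p$ norm in the ensemble.

The decision function passes messages on the cluster formed by $i$ and its $k$ neighbours. Set
\begin{equation}
\begin{gathered}
M=k^{1/77},\quad a=M^{-1},\quad D=M^6,\\
n=\lceil M^{18}\rceil,\quad r_*=r_c+2D .
\end{gathered}
\end{equation}
Write $l\sim j$ if $0<|x_j-x_l|\le r_*$. Let $F(x)=-\phi'(\bar r)\,x/\bar r$ with $\bar r=\max(|x|,a)$. This is the true force for $|x|\ge a$. It is bounded by $CM^{13}$ and has Lipschitz constant at most $CM^{14}$. Given velocities, start from $u_j^{(0)}(s)=v_js$ and iterate
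\begin{multline}
u_j^{(m+1)}(s)=v_js+\int_0^s ds'\,(s-s')\\
\times\sum_{l\sim j}F\bigl(x_j-x_l+u_j^{(m)}(s')-u_l^{(m)}(s')\bigr).
\label{eq:picard}
\end{multline}
Let $y^{(k)}$ be the label of the path $u_i^{(n)}$. Let $f_k(T')$ be the probability that $y^{(k)}=1$ for Maxwellian velocities at temperature $T'$.

The temperature is also obtained from the clusters. Choose $b\ge r_c$ with $\frac{4\pi}{3}(b/4)^3\rho_-\ge2$, and put $w(x)=(b-|x|)_+^4/|x|$. With sums over the $k$ neighbours of $i$, define
\begin{align}
\alpha_i&=\sum_j\nabla w(x_j)\cdot\sum_l\nabla\phi(|x_l|),\nonumber\\
\gamma_i&=\sum_j\nabla^2w(x_j),\qquad
\hat T=\frac{\sum_{i=1}^N\alpha_i}{\sum_{i=1}^N\gamma_i},
\label{eq:thermo}
\end{align}
and clip $\hat T$ to $[T_-,T_+]$. This is a configurational temperature~\cite{rugh,jepps}, known in statistics as a variational estimator~\cite{baddeley}. Our $w$ is chosen so that the denominator is extensive in \emph{every} configuration. The predictor is
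\begin{equation}
\hat f=f_k(\hat T).
\end{equation}
The quantities $f_k$, $\alpha_i$ and $\gamma_i$ are invariant under orthogonal maps, so by Theorem 1 they are functions of the features. Neither $\rho$ nor $T$ is an input.

\stm{Theorem 2} \textit{There are constants $k_0$ and $C$ such that, for $k_0\le k\le\sqrt N$, every state in $\Theta$, every $h\le\tau/2$ and every $p_c>0$,}
\begin{equation}
\mathcal E(\hat f)\le C\bigl(e^{-k^{1/7}}+N^{-1}\bigr).
\label{eq:main}
\end{equation}
\textit{In particular, $k=\lceil\ln^7N\rceil$ gives $\mathcal E(\hat f)\le C/N$ for large $N$.}
\medskip

No decay of correlations is assumed. Crystals, coexisting phases and critical points are all covered.

The bound carries over to the MCC. Pool states of $\Theta$ in any proportions, and let $p\in(0,1)$ be the fraction of soft particles. Let $\chi$ be any classifier based on the positions, even one that is told $\rho$ and $T$, and let it call a fraction $q\in(0,1)$ of the particles soft. Its MCC is $\mathrm{Cov}(\chi,\eta)/\sqrt{p(1-p)q(1-q)}$. By the Cauchy--Schwarz inequality, replacing $\eta$ with $\hat f$ changes the covariance by at most $[q(1-q)\mathcal E(\hat f)]^{1/2}$. At fixed $q$, the covariance with $\hat f$ is maximised by the classifier $\hat\chi$ that thresholds $\hat f$, with ties broken at random. Therefore
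\begin{equation}
\mathrm{MCC}(\hat\chi)\ge\mathrm{MCC}(\chi)-2\sqrt{\frac{\mathcal E(\hat f)}{p(1-p)}} .
\label{eq:mcc}
\end{equation}

We now compare with other features. Call a predictor \emph{$R$-blind} if it takes one fixed value whenever the particle has no neighbour within a distance $R$. Every model of range $R$ is $R$-blind, including those based on Type A and B features with a cutoff. So is message passing on a graph with cutoff $R$, if it has no global input. Models based on Type C and D features are $R$-blind too, with $R$ the cutoff of their graphs, because these features take fixed values on an isolated node. (As usual, its closeness and eigenvector centralities are set to zero.)

\stm{Theorem 3} \textit{Write $p_c=\frac{13}{12}\kappa^2h^2$ with $\kappa>0$, and take $k=\lceil\ln^7N\rceil$.}

\textit{(a) Fix $\kappa$, $\rho$ and $T_-<T_+$. For small $h$ and large $N$, every function $g$ of the whole configuration has $\mathcal E(g)\ge c/N$ at some $T\in[T_-,T_+]$.}

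\textit{(b) Fix $\kappa$, $R\ge1$ and any two states with different temperatures. For small $h$ and large $N$, every $R$-blind $g$ has $\mathcal E(g)\ge c$ at one of the two states.}

\textit{(c) Fix $\rho$, $R\ge1$ and $\varepsilon>0$. There are $T_1,T_2,\kappa,h$ such that the following holds for large $N$, on data pooled equally from $T_1$ and $T_2$. The rule $\hat f>\frac12$ has $\mathrm{MCC}\ge1-\varepsilon$, whereas every classifier that sees only the relative positions within $R$ has $\mathrm{MCC}\le\varepsilon$.}

\textit{Here $c$ and the bound on $h$ may depend on the fixed quantities, but not on $N$.}
\medskip

\begin{table}[htbp]
\footnotesize
\renewcommand{\arraystretch}{1.5}
\centering
\caption{Bounds proved in Theorems 2 and 3, for large $N$. The lower bounds on $\mathcal E$ refer to short windows. The MCC refers to the two-temperature task of Theorem 3(c).}
\label{tab:1}
\begin{tabular}{l|c|c}
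\hline
Features & Worst $\mathcal E$ over $\Theta$ & MCC\\ \hline
Finite range (e.g., Type A+B) & $\ge c$ & $\le\varepsilon$\\
Type C+D & $\ge c$ & --\\
Any structural features & $\ge c/N$ & --\\ \hline
Type E, with $|x_1|$ and $\hat T$ & $\le C/N$ & $\ge1-\varepsilon$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:1} collects these results. Their proofs rest on two lemmas. The first says that close pairs are rare in every phase. Estimates of this kind go back to Ruelle~\cite{ruelle}. We give a direct proof, which combines particle insertion~\cite{widom} with a local form of Basuev's closest-pair argument~\cite{basuev}.

Let $d_j$ be the smaller of 1 and the distance from $j$ to its nearest neighbour. Let $\nu_i(R)$ count the particles within $R$ of $i$, including $i$, and let $\sigma_i(R)$ be the least $d_j$ among them. By packing, $\nu_i(R)\le CR^3\sigma_i(R)^{-3}$ for $R\ge1$.

\stm{Lemma 1} \textit{For $R\ge1$ and $0<s\le1$,}
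\begin{equation}
\PP\bigl(\sigma_i(R)\le s\bigr)\le CR^3e^{-cs^{-12}} .
\end{equation}
\textit{In particular, each fixed moment of $1/\sigma_i(R)$ is $O(R^3)$.}

\prf{Proof} Choose $d$ with $\frac{4\pi}{3}\rho_+d^3=\frac14$. Take at most $N$ fixed particles and a region $\Omega$ of volume at least $3V/4$. The points of $\Omega$ farther than $d$ from all these particles fill a volume of at least $V/2$. The mean insertion energy over those points is at most $2\rho_+\int_{|x|>d}|\phi|\le C$. Jensen's inequality gives
\begin{equation}
\int_\Omega e^{-\beta\sum_l\phi(|x-x_l|)}\,dx\ge cV .
\label{eq:insert}
\end{equation}
Let $e_j=\sum_{l\ne j}\phi(r_{jl})$. Conditioning on the other particles and using Eq.~\eqref{eq:insert}, we get $\EE e^{\beta e_j}\le C$.

Call $j$ extremal if $\sigma_j(r_c)\ge d_j/2$. Such a particle interacts with at most $Cd_j^{-3}$ others. Its energy is thus at least $cd_j^{-12}-Cd_j^{-3}$, and after adjusting the constants,
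\begin{equation}
e_j\ge cd_j^{-12}-C .
\label{eq:extremal}
\end{equation}
Hence $\EE[\one_{j\text{ extremal}}\exp(cd_j^{-12})]\le C$.

To each $i$ with $\sigma_i(R)\le s$, assign a particle $j$ that minimises $d_j\,2^{(r_{ij}-R)_+/r_c}$. The second factor changes by at most a factor of two over a distance $r_c$, so $j$ is extremal. The minimum is at most $\sigma_i(R)$, so
\[
d_j\le\min(s,d_i),\qquad r_{ij}\le R+r_c\log_2(1/d_j).
\]
The particles assigned to a given $j$ are therefore at least $d_j$ apart, and they number at most $CR^3d_j^{-4}$. Summing over particles and using exchangeability,
\[
\PP(\sigma_i(R)\le s)\le CR^3\,
\EE\bigl[d_j^{-4}\one_{j\text{ extremal},\,d_j\le s}\bigr].
\]
The exponential moment above completes the proof. \done

The second lemma says that distant particles almost never change the label. It follows the iteration method used for infinite classical systems~\cite{lanford,marchioro}. A Galilean boost then deals with the sharp threshold $p_c$.

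\stm{Lemma 2} \textit{Under the hypotheses of Theorem 2, $\PP(y\ne y^{(k)})\le e^{-k^{1/7}}$.}

\prf{Proof} Let $\ell_j$ be the length of the path of $j$ during $[-\tau,\tau]$. Call $j$ bad if $\ell_j>D$, or if $d_j<a$ at some time in this interval. By Jensen's inequality and stationarity,
\[
\EE e^{\beta(\ell_j/2\tau)^2/4}\le\EE e^{\beta|v_j|^2/4}=2^{3/2},
\]
so $\PP(\ell_j\ge r)\le Ce^{-cr^2}$.

If $d_j\ge2a$ at time zero and $d_j<a$ at another time, then $\int_{-\tau}^{\tau}|\dot d_j|\one_{d_j<2a}\,ds\ge a$. Now $|\dot d_j|$ is at most the speed of $j$ relative to its nearest neighbour, and at each time the velocities are independent of the positions. The integral thus has mean at most $C\,\PP(d_j<2a)$. Markov's inequality and Lemma 1 give
\[
\PP(j\text{ bad})\le Ce^{-cM^{12}} .
\]

Put $R_*=(n+1)r_*\le CM^{24}$. As $k_0\le k\le\sqrt N$, we have $R_*<L/8$ if $k_0$ is large, so periodicity plays no role below. Let $\mathcal G$ be the event that no bad $j$ has initial distance $r_{ij}\le R_*+\ell_j$. A union bound over $j$, followed by exchanging $i$ and $j$, gives
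\begin{align*}
\PP(\mathcal G^c)&\le\EE\bigl[\one_{i\text{ bad}}\,\nu_i(R_*+\ell_i)\bigr]\\
&\le\sum_{m\ge1}\PP(i\text{ bad},\,\ell_i\ge m-1)^{1/2}\,\|\nu_i(R_*+m)\|_2 .
\end{align*}
Lemma 1 gives $\|\nu_i(r)\|_2\le Cr^{9/2}$. Bounding each joint probability by the geometric mean of its two marginals, we find $\PP(\mathcal G^c)\le Ce^{-cM^{12}}$.

Assume $\mathcal G$. No particle initially within $R_*$ of $i$ is bad. There are at most $C(R_*/a)^3\le CM^{75}\le k$ such particles, so all belong to the cluster. Let $r_{ij}\le nr_*$, and suppose that $l$ comes within $r_c$ of $j$ at some time. Then initially $r_{jl}\le r_c+D+\ell_l$, so $r_{il}\le R_*+\ell_l$. Hence $l$ is not bad, and $l\sim j$. Moreover, $j$ never comes closer than $a$ to another particle. Its true displacement $u_j$ therefore satisfies Eq.~\eqref{eq:picard} with the superscripts removed, and the sum has at most $C(r_*/a)^3\le CM^{21}$ terms.

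Let $\epsilon_m(s)$ be the largest $|u_j(s)-u_j^{(m)}(s)|$ over $r_{ij}\le(n-m)r_*$. With $K=CM^{35}$ and $s\ge0$,
\[
\epsilon_0(s)\le\tfrac12Ks^2,\quad
\epsilon_{m+1}(s)\le K\!\int_0^s\!(s-s')\epsilon_m(s')\,ds' ,
\]
and likewise for $s<0$. Since $K\tau^2/n^2\le C/M$, for $|s|\le2h$ and large $k_0$ we obtain
\begin{equation}
|u_i(s)-u_i^{(n)}(s)|\le\frac{(Ks^2)^{n+1}}{(2n+2)!}\le he^{-n}.
\label{eq:close}
\end{equation}

Assume also $|v_i|\le D$, which fails with probability at most $Ce^{-cM^{12}}$. The bound on $\epsilon_0$ then gives $|u_i(s)|/h\le CM^{34}$. At each sampling time, $Q=p_{\text{hop}}^2/h^4$ is a bounded quartic form in the path divided by $h$. By Eq.~\eqref{eq:close}, its values on $u_i$ and $u_i^{(n)}$ differ by at most $\vartheta=CM^{102}e^{-n}$. The two labels can thus differ only if, at some sampling time,
\begin{equation}
\bigl|Q(u_i^{(n)})-p_c^2/h^4\bigr|\le\vartheta .
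\label{eq:near}
\end{equation}

It remains to bound the unconditional probability of Eq.~\eqref{eq:near}. Fix the positions, and let $\zeta$ be the first Cartesian component of the mean velocity of the cluster. It is Gaussian with variance $T/(k+1)$. It is independent of the other two components and of the velocities relative to the mean. Equation~\eqref{eq:picard} is Galilean covariant, so $\zeta$ enters each iterate only through a drift $\zeta s$. By Eq.~\eqref{eq:phop}, $Q(u_i^{(n)})-p_c^2/h^4$ is then a quartic polynomial in $\zeta$ with leading coefficient $(13/12)^2$. Equation~\eqref{eq:near} forces $\zeta$ to lie within $\vartheta^{1/4}$ of one of its four complex roots, which has probability at most $C\sqrt k\,\vartheta^{1/4}$.

Adding the contributions, $\PP(y\ne y^{(k)})\le Ce^{-cM^{12}}$. For large $k_0$ this is at most $e^{-M^{11}}=e^{-k^{1/7}}$. \done

\prf{Proof of Theorem 2} We first bound the error of the thermometer. For $r=|x|>0$,
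\[
\nabla^2w=12(b-r)_+^2/r\ge0 .
\]
Particles with no neighbour within $b/2$ are the centres of disjoint balls of radius $b/4$, so there are at most $N/2$ of them. Every other particle has $\gamma_i\ge6b$. Hence $\sum_i\gamma_i\ge3bN$ in every configuration.

Let $W=\sum_{j<l}w(x_j-x_l)$ and $\delta=\beta\nabla W\cdot\nabla U-\nabla^2W$, with derivatives in all $3N$ coordinates. Integration by parts gives
\[
\EE\,\delta^4=\EE[\nabla W\cdot\nabla(\delta^3)]
=3\,\EE[\delta^2\,\nabla W\cdot\nabla\delta].
\]
There are no boundary terms, because $e^{-\beta U}$ vanishes faster than any power at coincidences. Thus $\|\delta\|_4^2\le3\|\nabla W\cdot\nabla\delta\|_2$. Each of the $N$ terms $\nabla_iW\cdot\nabla_i\delta$ is at most a constant times a fixed power of $1/\sigma_i(2b)$. By Lemma 1, $\|\delta\|_4^2\le CN$.

If the sums defining $\alpha_i$ and $\gamma_i$ ran over all particles, we would have $\sum_i(\alpha_i-T\gamma_i)=T\delta$. Restricting them to $k$ neighbours alters the $i$-th term only if $\nu_i(b)>k$, which forces $\sigma_i(b)\le Ck^{-1/3}$. The change is again bounded by a power of $1/\sigma_i(b)$, so its $L^4$ norm is at most $Ce^{-ck^4}$. Clipping can only reduce the error, and therefore
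\begin{equation}
\|\hat T-T\|_4\le C\bigl(N^{-1/2}+e^{-ck^4}\bigr).
\label{eq:That}
\end{equation}

Next we bound the sensitivity of $f_k$ to its argument. Write
\begin{equation}
y^{(k)}=y^{(k_0)}+\sum_{m=k_0+1}^{k}\bigl(y^{(m)}-y^{(m-1)}\bigr).
\label{eq:tele}
\end{equation}
At fixed positions, the term with index $m$ involves only $m+1$ velocities. Their Maxwellian law at $T'=(1+\theta)T$ has $\chi^2$ divergence $(1-\theta^2)^{-3(m+1)/2}-1$ from that at $T$. This is at most $Cm\theta^2$ when $k\theta^2\le\frac12$. In that case the Cauchy--Schwarz inequality gives $|f_k(T')-f_k(T)|\le C\Lambda|T'-T|$, where
\[
\Lambda=1+\sum_{m=k_0+1}^{k}\sqrt m\;\PP\bigl(y^{(m)}\ne y^{(m-1)}\mid x\bigr)^{1/2}.
\]
By Lemma 2, $\|\Lambda\|_4\le1+C\sum_m\sqrt m\,e^{-m^{1/7}/4}\le C$. We treat the case $k\theta^2>\frac12$ by Markov's inequality and find
\[
\EE\bigl(\hat f-f_k(T)\bigr)^2\le C\|\hat T-T\|_4^2+Ck^2\|\hat T-T\|_4^4 .
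\]
By Eq.~\eqref{eq:That} and $k^2\le N$, this is at most $C(N^{-1}+e^{-k})$. Finally, $\EE(f_k(T)-\eta)^2\le\PP(y\ne y^{(k)})$, and Lemma 2 gives Eq.~\eqref{eq:main}. \done

\prf{Proof of Theorem 3} A free particle has the label $y^0=\one_{|v_i|>\kappa}$. Its mean $\eta^0(T)$ has a strictly positive derivative. For fixed $k_1\ge k_0$ the forces in Eq.~\eqref{eq:picard} are bounded, so the path defining $y^{(k_1)}$ differs from free flight by $O(h^2)$. Hence $\PP(y^{(k_1)}\ne y^0)\to0$ as $h\to0$, uniformly in $N$ and over $\Theta$. By Lemma 2, for $N\ge k_1^2$,
\begin{align}
\|\eta-\eta^0\|_2^2&\le\PP(y\ne y^0)\nonumber\\
&\le e^{-k_1^{1/7}}+\PP(y^{(k_1)}\ne y^0).
\label{eq:ball}
\end{align}
This is as small as we please if we take $k_1$ large and then $h$ small.

(a) We use the van Trees argument~\cite{gill}. Let $G(x,\beta)=f_{\lfloor\sqrt N\rfloor}(1/\beta)$. The $\beta$-derivative of a Maxwellian average is minus its covariance with the kinetic energy of the particles involved. For $m+1$ particles, that energy has variance at most $Cm$. Telescoping as in Eq.~\eqref{eq:tele}, but from $k_1$, gives
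\begin{multline*}
\EE|\partial_\beta G-\partial_\beta\eta^0|\le
C\sqrt{k_1}\,\PP(y^{(k_1)}\ne y^0)^{1/2}\\
+C\sum_{m>k_1}\sqrt m\,e^{-m^{1/7}/2}.
\end{multline*}
For large $k_1$ and small $h$, it follows that $\EE\,\partial_\beta G\le-c$ at every temperature in $[T_-,T_+]$.

Now draw $\beta$ from a squared-cosine density $\varpi$ on $[1/T_+,1/T_-]$ that vanishes at both ends. Let $\mu_\beta(x)$ be the Gibbs density and $\psi=\partial_\beta\ln(\varpi\mu_\beta)$. We may assume $0\le g\le1$. Integration by parts in $\beta$ gives
\[
\EE[(G-g)\psi]=-\EE\,\partial_\beta G\ge c .
\]
We have $\mathrm{Var}_\beta U=-\partial_\beta\EE_\beta U$, and $|\EE_\beta U|\le CN$ by Lemma 1. Therefore
\[
\EE\psi^2=\int\frac{\varpi'^2}{\varpi}\,d\beta
+\int\varpi\,\mathrm{Var}_\beta U\,d\beta\le CN .
\]
The Cauchy--Schwarz inequality yields $\EE(G-g)^2\ge c/N$. Since $\EE(G-\eta)^2=o(1/N)$ by Lemma 2, the average of $\mathcal E(g)$ over $\varpi$ is at least $c/N$.

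(b) We first show that $i$ has no neighbour within $R$ with probability at least $c$. Let $Z$ be the configurational partition function. Let $Y_m$ be the same integral for $N-m$ particles including $i$, restricted to configurations in which $i$ has no neighbour within $R$. Equation~\eqref{eq:insert}, with $\Omega$ the complement of that ball, gives $Y_m\le(cV)^{-m}Y_0$.

By Lemma 1, choose $s$ with $\PP(\sigma_i(R+r_c)>s)\ge\frac12$. On this event the ball holds at most $m_0$ other particles, with $m_0$ independent of $N$. Removing them raises $U$ by at most a constant. Thus
\[
\tfrac12Z\le C\sum_{m\le m_0}\binom{N-1}{m}
\Bigl(\tfrac{4\pi}{3}R^3\Bigr)^{m}Y_m\le CY_0 ,
\]
so $Y_0/Z\ge c$, as claimed. When $i$ has no neighbour within $R$, $g$ equals a constant $g_0$. At one of the two temperatures, $|g_0-\eta^0|\ge\frac12|\eta^0(T_1)-\eta^0(T_2)|$. There $\|g-\eta^0\|_2\ge c$, and Eq.~\eqref{eq:ball} finishes the argument.

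(c) Let $\PP_0$ be the law of independent uniform positions, and $H$ the relative entropy of the Gibbs law with respect to it. In this paragraph and the next, constants do not depend on $T$. A particle with the least $d_j$ is extremal. Removing such particles one at a time, Eq.~\eqref{eq:extremal} gives $U\ge-CN$. For small $d$, all distances exceed $d$ with $\PP_0$-probability at least $(1-\frac{4\pi}{3}\rho d^3)^N$, and then $U\le Cd^{-15}N$. Taking $d=\beta^{1/18}$, we get for small $\beta$
\[
H=-\beta\,\EE U-\ln\EE_0e^{-\beta U}\le C\beta^{1/6}N .
\]

Take any set of environments of radius $R$. Let $S$ count the particles $j$ whose environment lies in this set and which have $\nu_j(R)\le m_0$. Moving one particle changes $S$ by at most $Cm_0$. Indeed, the balls of radius $R$ around its old and new positions can be covered by $C$ sets of diameter $R$, and a set containing a counted particle holds at most $m_0$ particles. The bounded differences inequality~\cite{mcd} then states that $\ln\EE_0e^{\lambda(S-\EE_0S)}\le C\lambda^2m_0^2N$ for all real $\lambda$. The variational formula for $H$ turns this into $|\EE S-\EE_0S|\le Cm_0\sqrt{NH}$. The laws of one environment under $\PP$ and $\PP_0$ therefore differ in total variation by at most
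\[
\PP_0(\nu_i(R)>m_0)+Cm_0\beta^{1/12}\le\frac C{m_0}+Cm_0\beta^{1/12}.
\]

Fix $\varepsilon'>0$. Choose $m_0$, and then $T_1$, so large that the environment laws at any two temperatures of at least $T_1$ differ by at most $\varepsilon'$. Put $\kappa^2=\sqrt{T_1T_2}$, with $T_2/T_1$ so large that $\eta^0(T_1)\le\varepsilon'$ and $\eta^0(T_2)\ge1-\varepsilon'$. Take $\Theta$ to contain both states, and let $J$ indicate that a sample comes from $T_2$. By Eq.~\eqref{eq:ball}, $\PP(y\ne J)\le2\varepsilon'$ for small $h$ and large $N$.

Given the environment, the conditional mean of $J$ is within $\sqrt{\varepsilon'}$ of $\frac12$ in $L^2$. That of $y$ is thus within $3\sqrt{\varepsilon'}$ of $\frac12$. The MCC is a correlation coefficient, so every classifier based on the environment has $\mathrm{MCC}=O(\sqrt{\varepsilon'})$. On the other hand, $\|\hat f-J\|_2\le\sqrt{2\varepsilon'}+\mathcal E(\hat f)^{1/2}$. By Theorem 2, the rule $\hat f>\frac12$ then differs from $y$ with probability $O(\varepsilon')$ for large $N$, and its MCC is $1-O(\varepsilon')$. \done

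Finally, we turn to phase transitions. Following Ref.~\cite{ws}, define a hard-particle counter
\begin{equation}
\mathfrak N=\sum_{i=1}^N\bigl(1-\hat f_i\bigr).
\end{equation}
With $k=\lceil\ln^7N\rceil$, convexity and Theorem 2 give
\begin{equation}
\sup_\Theta\,\EE\Bigl(\frac{\mathfrak N}{N}-\frac1N\sum_{i=1}^N(1-\eta_i)\Bigr)^2\le\frac CN .
\end{equation}
One snapshot thus yields the isoconfigurational fraction of hard particles to within $O(N^{-1/2})$. The bound is uniform in the state. If the equilibrium hard fraction develops a jump as $N\to\infty$, for instance at freezing, then $\EE\,\mathfrak N/N$ develops a jump of the same height at the same place.

These results have limits. Theorem 2 is asymptotic, its constants grow with $\tau$, and it gives no useful number for the 864 particles of Ref.~\cite{ws}. It concerns equilibrium, so metastable and crystallising liquids are covered only by Theorem 1 and its consequence. The features are taken to be exact, and we have not bounded the effect of rounding them. Evaluating $\hat f$ amounts to a local isoconfigurational calculation, so it certifies what the features permit and is not proposed as a fast model. Any other complete descriptor could replace Type E in Theorem 2. The gap in Theorem 3(b) comes from rare voids and may be tiny in a dense liquid, while the large gap in Theorem 3(c) is obtained at high temperature. Networks with global pooling or quenched inputs are constrained only by Eq.~\eqref{eq:mcc} and Theorem 3(a).

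In conclusion, the modified Voronoi test contains the full shape of almost every local environment, and degree centralities suffice to extract it. With one length and one system-wide number, these features predict softness with excess score $O(1/N)$ across the equilibrium LJ phase diagram, without being told the state. No structural predictor can improve on this rate for all windows, and neither finite-range descriptors nor the earlier graph-based features can match it. The proofs also suggest a simple numerical test, which is to add $\hat T$ to the inputs of existing models trained on pooled temperatures.

\end{document}
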